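\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Lakes and islands of fractional Brownian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We fill every depression of a fractional Brownian surface of Hurst index $H$ up to the level at which it overflows. For each $H\in(0,1)$, we prove that the resulting lakes cover almost all of the surface and that their areas obey a Kor\v{c}ak power law. The islands surrounded by the sea obey such a law too, but with a different exponent: the exponent of the lakes is larger by exactly $H/2$. This answers a question going back to Mandelbrot. Both exponents, as well as the Hausdorff dimensions of the dry land and of the coast, are expressed through a single persistence exponent $\beta(H)$. We show that $0<\beta(H)\le 1-H$ and that $\beta(H)\sim H$ as $H\to0$. In particular the exponent of the lakes tends to $1$ at both ends of the range of $H$.
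\end{abstract}

\maketitle

\section{Introduction}

In geography, the number $N(a)$ of islands, or of lakes, with area larger than $a$ is observed to follow a power law
\begin{equation}\label{korcak}
N(a)\approx a^{-B},
\end{equation}
named after Kor\v{c}ak \cite{Ko}. To explain it, Mandelbrot \cite{Ma1} modelled the relief by the \emph{fractional Brownian surface} of index $H\in(0,1)$. This is the continuous centered Gaussian field $h$ on $\R^2$ with
\begin{equation}\label{fbm}
h(0)=0,\qquad \E[(h(x)-h(y))^2]=c_H|x-y|^{2H},
\end{equation}
where the value of $c_H>0$ plays no role. The zero set of $h$ has dimension $2-H$, and a scaling argument gives $B=1-H/2$ for the components of $\{h>0\}$. By symmetry the same value is obtained for $\{h<0\}$, and the rule that $B$ is half the dimension of the shoreline has been applied to lakes as well \cite{SPTV}.

Lakes, however, do not lie at a common level: each one stands at the height of its own outlet. Mandelbrot discusses this difficulty in \cite[Chapter 28]{Ma2}, where he lets rain fill all the depressions of $h$ and calls the result the \emph{Devil's terraces}. Goodchild \cite{Go} simulated this flooding and found lake areas compatible with \eqref{korcak}. The retention of water by random surfaces was later studied numerically in \cite{KTBZ,SAZH}. As far as we know, it has remained open whether these lakes obey a power law, and whether it is the law of the islands. We answer both questions for every $H$.

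\medskip
\textbf{Number--area laws.} Let $D=[-1,1]\times[0,1]$, and let water escape through $\partial D$. The \emph{filled surface} is
\begin{equation}\label{defW}
W(x):=\inf\Big\{\max_\gamma h\ ;\ \gamma\textrm{ is a continuous path from }x\textrm{ to }\partial D\Big\},\qquad x\in D.
\end{equation}
The \emph{lakes} are the connected components of $\{W>h\}$, and the \emph{dry land} is $\mc{D}:=\{W=h\}$. We put the sea at level $0$, which is the height of the boundary point $0$. It occupies the set $\{W\le0\}$ of points that it can reach from $\partial D$. The \emph{islands} are the components of $\{W>0\}$, and the \emph{coast} $\Gamma$ is the boundary of $\{W>0\}$ relative to $D$. Thus a component of $\{h>0\}$ lying in an inland depression is not a separate island. We write $N_{\rm lake}(a)$ and $N_{\rm isl}(a)$ for the numbers of lakes and of islands with area larger than $a$, and $\dim$ for Hausdorff dimension.

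\begin{theorem}[Kor\v{c}ak laws for lakes and islands]\label{main}
For each $H\in(0,1)$ there is a constant $\beta=\beta(H)\in(0,1-H]$ such that almost surely, as $a\to0$,
\[
N_{\rm lake}(a)=a^{-B_{\rm lake}+o(1)},\qquad N_{\rm isl}(a)=a^{-B_{\rm isl}+o(1)},
\]
with $B_{\rm lake}=1-\beta/2$ and $B_{\rm isl}=1-(H+\beta)/2$. In particular
\begin{equation}\label{gap}
B_{\rm lake}=B_{\rm isl}+\frac H2 .
\end{equation}
Moreover $\dim\mc{D}=2-\beta$ and $\dim\Gamma=2-H-\beta$ almost surely, so that the lakes cover almost all of $D$.
\end{theorem}

Depths and volumes of lakes are treated in Corollary \ref{depth}. The value $1-H/2$ is never the exponent of the islands surrounded by the sea, since $\beta>0$. For $H>1/2$ it is not the exponent of the lakes either, since $B_{\rm lake}\ge(1+H)/2$. For comparison, the figures quoted for the Earth are about $0.65$ for islands, with $H$ about $0.7$ \cite{Ma1}, and slightly more than $1$ for lakes \cite{CaSe}. Their difference has the sign and roughly the size given by \eqref{gap}, although the model cannot produce an exponent above $1$.

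\medskip
\textbf{The drainage exponent.} Our second result identifies $\beta$. Let $\Pi(r)$ be the probability that the circles $|x|=r$ and $|x|=1$ are joined by a path along which $h<0$.

\begin{theorem}[Drainage exponent]\label{second}
For each $H\in(0,1)$ we have $\Pi(r)=r^{\beta(H)+o(1)}$ as $r\to0$. Furthermore
\[
\lim_{H\to0}\frac{\beta(H)}{H}=1 .
\]
\end{theorem}

Hence $B_{\rm lake}=1-H/2+o(H)$ and $B_{\rm isl}=1-H+o(H)$ as $H\to0$. Since $B_{\rm lake}<1$ tends to $1$ both as $H\to0$ and as $H\to1$, it is not a monotone function of the roughness. We do not obtain a closed formula for $\beta(H)$.

On a half-line, the analogue of $\beta$ is the persistence exponent of fractional Brownian motion, which Molchan \cite{Mo} proved to be $1-H$. In the plane, the closest rigorous result that we know is due to Dalang--Mountford \cite{DaMo}. They express the dimension of the boundary of a bubble of additive Brownian motion, and of the Brownian sheet, through an escape exponent, using the special structure of these fields. Scaling relations for the contour lines of self-affine surfaces were derived heuristically by Kondev--Henley \cite{KoHe}.

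Let us describe the proofs. The main difficulty is to join drainage paths living at successive scales. The field has no Markov property, and for $H>1/2$ it is not positively correlated, so neither of the usual gluing arguments applies. We decompose $h$ into independent layers, and show that even on the rare event that a drainage path exists, most scales are surrounded by layers of bounded size. We cut at two such scales. The resulting blocks can be glued by a Cameron--Martin shift whose norm does not depend on their length. The same shift builds in each block a small volcano, which is an island and whose crater holds a lake. A second moment argument then gives all the lower bounds at once. As $H\to0$, the field seen from a point is governed by an Ornstein--Uhlenbeck process in the logarithm of the distance, and drainage becomes the event that this process keeps its sign. To justify this we need a strong concentration estimate for crossing levels. We obtain it by the hypercontractive method of \cite{Ch,Ta}, with symmetry used to delocalize the pass, an idea taken from Muirhead--Rivera--Vanneuville \cite{MRV}.

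\section{Background on the filled surface and on the field}

The letters $c,C$ denote positive constants that may change from line to line. They may depend on $H$, except in Section \ref{smallH}. Lebesgue measure is denoted by $|\cdot|$.

\subsection{The filled surface}\label{filled}
Clearly $W\ge h$, with equality on $\partial D$, and
\begin{equation}\label{ultra}
W(y)\le\max\Big(W(x),\max_{[x,y]}h\Big),\qquad x,y\in D.
\end{equation}
Hence $W$ has the modulus of continuity of $h$. If $W(x)>h(x)$, applying \eqref{ultra} in both directions shows that $W$ is constant near $x$. So lakes are open, $W$ is constant on each of them, and their boundaries lie in $\mc{D}$. At a point of $\Gamma$ the function $W$ vanishes and is not locally constant. Therefore
\begin{equation}\label{coast}
\Gamma\subset\mc{D}\cap\{h=0\}.
\end{equation}
For $X\subset D$ we set $X^r:=\{x\in D;\ {\rm dist}(x,X)\le r\}$.

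\begin{lemma}\label{count}
We have $N_{\rm lake}(r^2)\le 2r^{-2}|\mc{D}^r|$ and $N_{\rm isl}(r^2)\le 2r^{-2}|(\Gamma\cup\partial D)^r|$.
\end{lemma}
\begin{proof}
Let $U$ be a lake and $X=\mc{D}$, or let $U$ be an island and $X=\Gamma\cup\partial D$. It suffices to show that $|U|>r^2$ implies $|U\cap X^r|\ge r^2/2$. This is clear if $U\subset X^r$. Otherwise some $x\in U$ satisfies ${\rm dist}(x,X)>r$. The open disc of center $x$ and radius ${\rm dist}(x,X)$ lies in $U$. It contains a disc of radius $r/2$ touching $X$, and that disc lies in $X^r$.
\end{proof}

\subsection{Decomposition into layers}
Fix a smooth radial function $\chi\ge0$, not identically zero, supported in $\{|x|\le1/2\}$. Set
\[
R(x):=c\int_{1/2}^1(\chi*\chi)(x/t)\,t^{2H-1}dt,
\]
with $c$ such that $R(0)=1$. Then $R$ is smooth, radial and positive definite, $0\le R\le1$, and $R(x)=0$ for $|x|\ge1$. Each derivative of $R$ is bounded uniformly in $H$. Let $(G_j)_{j\in\Z}$ be independent smooth stationary centered Gaussian fields with covariance $R$, which we call \emph{layers}. We realize $h$ as
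\begin{equation}\label{layers}
h(x)=\sum_{j\in\Z}\big(g_j(x)-g_j(0)\big),\qquad g_j(x):=2^{-jH}G_j(2^jx).
\end{equation}
This field satisfies \eqref{fbm}, because $\sum_j2^{-2jH}(1-R(2^jx))$ is a multiple of
\[
\int_0^\infty\big((\chi*\chi)(0)-(\chi*\chi)(x/t)\big)t^{2H-1}dt=c|x|^{2H}.
\]
We write $h_{a,b}$ for the sum \eqref{layers} restricted to $a<j\le b$. The field $2^{mH}h(2^{-m}\cdot)$ is obtained from the shifted sequence $(G_{j+m})_j$. The field $h(z+\cdot)-h(z)$ is obtained from the sequence $G_j^z:=G_j(2^jz+\cdot)$. Both sequences have the law of $(G_j)_j$.

By Gaussian tail bounds and a union bound, there is an integrable random variable $\Lambda$ such that $|G_j|+|\nabla G_j|\le\Lambda\sqrt{1+|j|}$ on the disc of radius $10\cdot2^{\max(j,0)}$, for all $j$. Summing, for $|x|,|z|\le10$ and $0\le m\le N$ with $N\ge1$,
\begin{equation}\label{unif}
\sum_{j>N}|g_j(x)|\le C\Lambda\sqrt N\,2^{-NH},\qquad
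\sum_{j\le m}|g_j(x)-g_j(z)|\le C\Lambda\sqrt N\,2^{m(1-H)}|x-z|.
\end{equation}
In particular
\begin{equation}\label{holder}
|h(x)-h(z)|\le C\Lambda\sqrt N\,2^{-NH}\qquad\textrm{if }|x-z|\le2^{-N}.
\end{equation}

We also need bounds centered at one point. Define the seminorm
\begin{equation}\label{defxi}
\xi(f):=\sup_{y\neq0}\frac{|f(y)-f(0)|}{\min(|y|,|y|^{H/2})}.
\end{equation}
The variables $\xi(G_j)$ are i.i.d.\ and almost surely finite, so they have Gaussian tails by Fernique's theorem. With $s(x):=\log_2(1/|x|)$ and $\theta:=\min(1-H,H/2)$, every function $f$ satisfies
\begin{equation}\label{basic}
2^{-jH}|f(2^jx)-f(0)|\le\xi(f)\,|x|^H\,2^{-\theta|j-s(x)|}.
\end{equation}
We set $C_0:=\sum_{j\in\Z}(1+|j|)2^{-\theta|j|}$.

\subsection{Gaussian inequalities}
Let $\mc{H}$ be the Cameron--Martin space of one layer. It contains the translates of $R$, which have norm $1$. Every $f\in\mc{H}$ satisfies $\sup|f|+\sup|\nabla f|+\xi(f)\le C\|f\|_{\mc H}$. For a sequence ${\bf f}=(f_j)$ put $\|{\bf f}\|^2=\sum_j\|f_j\|_{\mc H}^2$. The Cameron--Martin formula and H\"older's inequality give, for every measurable set $E$ of sequences of layers,
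\begin{equation}\label{CM}
\P(E+{\bf f})\ge\P(E)^{1+\delta}\,e^{-\|{\bf f}\|^2/\delta},\qquad\delta\in(0,1].
\end{equation}
If a functional $\Phi$ changes by at most $L\|{\bf f}\|$ under every such shift, Gaussian concentration \cite{Le} gives
\begin{equation}\label{conc}
\P(|\Phi-\E\Phi|\ge t)\le2e^{-t^2/2L^2}.
\end{equation}

\section{The drainage exponent}

\subsection{Definition and positivity}
Let $\A(a,b):=\{x;\ a\le s(x)\le b\}$. A \emph{crossing} of an annulus is a path in it that joins its two boundary circles. For a continuous function $\varphi$, set
\[
m_{a,b}(\varphi):=\inf\Big\{\max_\gamma\varphi\ ;\ \gamma\textrm{ is a crossing of }\A(a,b)\Big\}.
\]
This is $1$-Lipschitz for the uniform norm, and $\Pi(2^{-N})=\P(m_{0,N}(h)<0)$. It is convenient to define $\beta$ through an event that involves only the layers $1,\dots,N$ and has some tolerance:
\[
\mc{A}_N:=\Big\{m_{0,N}\big(h_{0,N}-N(2^{-NH}+|\cdot|)\big)\le0\Big\},\qquad
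\beta:=\liminf_{N\to\infty}\frac{-\log_2\P(\mc{A}_N)}{N}.
\]

\begin{lemma}\label{positive}
We have $\beta>0$.
\end{lemma}
\begin{proof}
For $i\in I:=\Z\cap[N/3,2N/3]$ let $X_i:=2^{iH}\min_{|x|=2^{-i}}h_{0,N}(x)$, and set
\[
\Phi:=\Big(\sum_{i\in I}\big((X_i-1)^+\big)^2\Big)^{1/2}.
\]
A crossing meets every circle, so on $\mc{A}_N$ we have $X_i\le2^{iH}N(2^{-NH}+2^{-i})$. Hence $\Phi=0$ on $\mc{A}_N$ for $N$ large. By \eqref{basic}, a shift ${\bf f}$ changes $X_i$ by at most $C\sum_j2^{-\theta|i-j|}\|f_j\|_{\mc H}$. By Young's inequality it changes $\Phi$ by at most $C\|{\bf f}\|$.

By \eqref{basic} again, there is a constant $M$ with $\P(X_i\ge-M)\ge1/2$. Subtracting $(M+2)R$ from $G_i$ raises $X_i$ by $M+2$, so \eqref{CM} gives $\P(X_i\ge2)\ge c$. Therefore $\E\Phi\ge(\#I)^{-1/2}\sum_{i}\E(X_i-1)^+\ge c\sqrt N$, and \eqref{conc} gives $\P(\mc{A}_N)\le2e^{-cN}$.
\end{proof}

\subsection{First moment estimates}

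\begin{proposition}\label{upper}
We have $\beta\le1-H$, and almost surely, as $r\to0$,
\[
|\mc{D}^r|\le r^{\beta+o(1)},\qquad|\Gamma^r|\le r^{\beta+H+o(1)}.
\]
\end{proposition}
\begin{proof}
Fix $0<b<\min(\beta,1)$, so that $\P(\mc{A}_n)\le C2^{-bn}$ for all $n$. For $x$ in the interior of $D$, define the integer $m=m(x)$ by $2^{-m}<{\rm dist}(x,\partial D)\le2^{-m+1}$. Let $U_N$ be the set of those $x$ for which either $m>bN$, or the sequence $(G^x_{j+m})_j$ belongs to $\mc{A}_{N-m}$. Let $V_N:=U_N\cap\{|h|\le N2^{-NH}\}$.

We claim that almost surely, for $N$ large and $r=2^{-N}$,
\begin{equation}\label{incl}
\mc{D}^r\subset U_N\cup\partial D,\qquad\Gamma^r\subset V_N\cup\partial D.
\end{equation}
Let $z\in\mc{D}$ and $|x-z|\le2^{-N}$, with $m=m(x)\le bN$. There is a path from $z$ to $\partial D$ along which $h\le h(z)+2^{-NH}$. It contains a crossing of $x+\A(m,N)$. By \eqref{unif} and \eqref{holder}, the points $x+y$ of this crossing satisfy
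\[
2^{mH}\sum_{m<j\le N}\big(g_j(x+y)-g_j(x)\big)\le C(1+\Lambda)\sqrt N\,\big(2^{-(N-m)H}+2^m|y|\big).
\]
As soon as $C(1+\Lambda)\sqrt N\le(1-b)N$, this shows that $x\in U_N$. The second inclusion then follows from \eqref{coast} and \eqref{holder}.

The set $\{m(x)\ge m\}$ has area at most $C2^{-m}$, so
\[
\E|U_N|\le C2^{-bN}+C\sum_{m\le bN}2^{-m}2^{-b(N-m)}\le C2^{-bN}.
\]
For $V_N$, let $j$ be the smallest non-negative integer with $2^{-j}\le|x|$. Since $0\in\partial D$ we have $j\le m(x)$, so the event $\{x\in U_N\}$ does not involve $G_j$. The variable $g_j(x)-g_j(0)$ has variance $2\cdot2^{-2jH}\ge c|x|^{2H}$. Conditioning on the other layers, we get
\[
\P(x\in V_N)\le CN2^{-NH}|x|^{-H}\,\P(x\in U_N).
\]
As $H<1$, the integral of $|x|^{-H}$ over $\{m(x)\ge m\}$ is also at most $C2^{-m}$. Hence $\E|V_N|\le CN2^{-(b+H)N}$. By \eqref{incl}, Markov's inequality and the Borel--Cantelli lemma, the two stated bounds hold with $\min(\beta,1)$ in place of $\beta$.

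Finally, with positive probability $h(-1,0)<0<h(1,0)$. On this event $W$ is negative on a disc of $D$ and positive on another one, and every segment joining these discs meets $\Gamma$. Thus some orthogonal projection of $\Gamma$ contains an interval, and $\liminf_{r\to0}|\Gamma^r|/r>0$. This forces $\min(\beta,1)+H\le1$, that is $\beta\le1-H$.
\end{proof}

\subsection{Blocks with bounded ends}
Let $K\ge1$ and let $n\ge5$ be an integer. Put
\[
d(s):={\rm dist}(s,n\Z),\qquad w(x):=|x|^H2^{-\theta d(s(x))}.
\]
Let $\mc{F}=\mc{F}_{K,n}$ be the set of $n$-tuples $(G_1,\dots,G_n)$ such that
\begin{equation}\label{defF}
\xi(G_j)\le K(1+d(j))\ \textrm{ for }1\le j\le n,\qquad m_{0,n}(h_{0,n}-2C_0Kw)\le0 .
\end{equation}
This set increases with $K$.

\begin{lemma}\label{block}
For each $\delta>0$ there is $K$ such that $\P(\mc{F}_{K,n})\ge2^{-(\beta+\delta)n}$ for infinitely many $n$.
\end{lemma}
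\begin{proof}
Fix $\eps\in(0,1/8)$, and take a large $N$ such that $\P(\mc{A}_N)\ge2^{-(\beta+\eps)N}\ge2^{-2N}$. By Chernoff's bound there is $M\ge1$, independent of $N$, such that $\sum_{j=1}^N\xi(G_j)\le MN$ outside an event of probability $2^{-3N}$. Set $K=4M/\eps$. Call an integer $a$ \emph{regular} if
\[
\xi(G_j)\le K(1+|j-a|)\qquad\textrm{for all }1\le j\le N.
\]
A given $j$ violates this inequality for at most $2\xi(G_j)/K$ values of $a$. Hence, outside the exceptional event, at most $\eps N/2$ integers are not regular, and there are regular integers $a\in[\eps N,2\eps N]$ and $b\in[(1-2\eps)N,(1-\eps)N]$. It follows that for some deterministic pair $(a,b)$ in these ranges,
\[
\P(\mc{A}_N\textrm{ holds, and }a,b\textrm{ are regular})\ge\P(\mc{A}_N)/2N^2.
\]

We show that on this event $(G_{a+1},\dots,G_b)\in\mc{F}_{K,n}$ with $n=b-a$. The first condition in \eqref{defF} follows from regularity. Let $x\in\A(a,b)$, and write $s=s(x)$ and $e=\min(s-a,b-s)$. Using \eqref{basic}, the regularity of $a$ for $j\le a$ and that of $b$ for $j>b$, we get
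\[
|h_{0,N}(x)-h_{a,b}(x)|\le C_0K|x|^H2^{-\theta e}.
\]
Since $s$ and $N-s$ are at least $\eps N+e$, we also have, for $N$ large,
\[
N(2^{-NH}+|x|)\le2N2^{-\theta\eps N}|x|^H2^{-\theta e}\le C_0K|x|^H2^{-\theta e}.
\]
Every crossing of $\A(0,N)$ contains a crossing of $\A(a,b)$, so the second condition follows after rescaling by $2^a$. Finally $n\ge(1-4\eps)N$, and it remains to choose $\eps$ small.
\end{proof}

\subsection{Gluing the blocks}
We now shift $\mc{F}$. The first part of the shift raises the origin relative to the rest of the plane, and the second part is the volcano. Let $y_0=(24,0)$ and
\[
V:=R(\cdot-y_0)+c\int_{|y-y_0|=2}R(\cdot-y)\,dy\ \in\mc{H},
\]
where $c$ is chosen so that $V=3$ on the circle $|y-y_0|=2$. Then $V\ge0$, $V(y_0)=1$, and $V(y)=0$ for $|y-y_0|\ge3$. With $A:=20C_0K$ and $A_1:=2C_0(K+A\xi(R))$, define
\begin{equation}\label{shift}
f_j:=A2^{-\theta d(j)}R+\one_{\{j\equiv5\ {\rm mod}\ n\}}\,2^{5H+1}A_1V,\qquad\mc{G}:=\mc{F}+(f_1,\dots,f_n).
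\end{equation}
The sum $\sum_{j=1}^n\|f_j\|_{\mc H}^2$ is bounded independently of $n$. By Lemma \ref{block} and \eqref{CM}, for each $\delta>0$ we can therefore choose $K$, and then $n$, such that
\begin{equation}\label{defq}
q:=\P(\mc{G})\ge2^{-(\beta+\delta)n},\qquad q_0:=\prod_{j\ge0}\P\big(\xi(G_0)\le K(1+j)\big)>0 .
\end{equation}
We say that the $k$-th block is \emph{good} if $(G_{kn+1},\dots,G_{(k+1)n})\in\mc{G}$. We write $r_k=2^{-kn}$ and $x_k=(\frac34r_k,0)$.

\begin{lemma}\label{glue}
Let $1\le N\le\infty$. Assume that the blocks $0\le k<N$ are good, and that all the other layers satisfy $\xi(G_j)\le K(1+{\rm dist}(j,[0,Nn]))$. Then for each $0\le k<N$:
\begin{enumerate}
\item[(i)] $h<0$ on the circle $|x|=r_k$ and along a crossing of $\A(kn,(k+1)n)$;
\item[(ii)] $h(x_k)\ge r_k^H$, and $h\ge h(x_k)+r_k^H$ on the circle $|x-x_k|=r_k/16$.
\end{enumerate}
\end{lemma}
\begin{proof}
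Let $G_j'=G_j-f_j$ for $1\le j\le Nn$, and $G'_j=G_j$ otherwise. Let $h'$ be the field \eqref{layers} built from $(G'_j)$. Then $h=h'+F_1+F_2$, where
\[
F_1(x)=A\sum_{j=1}^{Nn}2^{-\theta d(j)}2^{-jH}\big(R(2^jx)-1\big),\qquad F_2(x)=2A_1\sum_{0\le k<N}r_k^H\,V(32x/r_k).
\]
All the terms of $F_1$ are non-positive. For $0\le s(x)\le Nn$, keep only the term $j=\max(1,\lceil s(x)\rceil)$, for which $R(2^jx)=0$ and $|j-s(x)|\le1$. Together with \eqref{basic}, this gives
\begin{equation}\label{F1}
-2C_0A\xi(R)|x|^H\le F_1(x)\le-\tfrac A4w(x)=-5C_0Kw(x).
\end{equation}
The assumptions imply
\begin{equation}\label{ends}
\xi(G'_j)\le K(1+|j-ln|)\qquad\textrm{for all }j\in\Z\textrm{ and all integers }0\le l\le N.
\end{equation}
On the annulus $\A(kn,kn+1)$, we deduce from \eqref{basic} and \eqref{ends} with $l=k$ that $|h'(x)|\le2C_0K|x|^H\le4C_0Kw(x)$. Hence, by \eqref{F1},
\begin{equation}\label{moat}
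-A_1r_k^H\le h'+F_1<0\qquad\textrm{on }\A(kn,kn+1).
\end{equation}
On this annulus $F_2$ vanishes outside the disc $|x-x_k|<3r_k/32$. It equals $2A_1r_k^H$ at $x_k$ and $6A_1r_k^H$ on the circle $|x-x_k|=r_k/16$. As $A_1\ge1$, (ii) follows. We also see that $h<0$ on both boundary circles of $\A(kn,kn+1)$, and on the segment of the negative horizontal axis that joins them.

On $\A(kn,(k+1)n)$, the layers outside the $k$-th block contribute at most $C_0Kw$ to $h'$, by \eqref{basic} and \eqref{ends} with $l=k$ and $l=k+1$. So by \eqref{defF} there is a crossing along which $h'\le4C_0Kw$. It contains a crossing of $\A(kn+1,(k+1)n)$. There $F_2=0$, and $h<0$ by \eqref{F1}. This proves (i).
\end{proof}

\begin{proposition}\label{true}
We have $\Pi(r)=r^{\beta+o(1)}$ as $r\to0$.
\end{proposition}
\begin{proof}
For finite $N$, the assumptions of Lemma \ref{glue} hold with probability at least $q_0^2q^N$, and (i) then gives a crossing of $\A(0,Nn)$ along which $h<0$. As $\Pi$ is monotone and $\delta$ in \eqref{defq} is arbitrary, $\Pi(r)\ge r^{\beta+o(1)}$.

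Conversely, consider $2^{NH}\sup_{|x|\le1}|h_{N,\infty}|$ and $\sup_{|x|\le1}|\nabla h_{-\infty,0}|$. Their means are $O(\sqrt N)$ by \eqref{unif}, and \eqref{conc} applies to them with $L\le C$. Both are therefore at most $N$ outside an event of probability $Ce^{-cN^2}$. Hence $\Pi(2^{-N})\le\P(\mc{A}_N)+Ce^{-cN^2}$.
\end{proof}

\section{The number--area laws}

\subsection{Perfect points}
We use the second moment method with perfect points, in the manner of \cite{DPRZ}. Fix $\delta\in(0,1/4)$, and $K,n$ as in \eqref{defq}. In this section constants may depend on $\delta,K,n$.

Let $Q:=[4,5]\times[\frac14,\frac12]$. We call $z\in Q$ \emph{perfect} if, for all $k\ge0$, the field $\varphi=h(z+\cdot)-h(z)$ satisfies conclusion (ii) of Lemma \ref{glue} together with
\begin{equation}\label{perfect}
\max_{|x|=r_k}\varphi\le0,\qquad m_{kn,(k+1)n}(\varphi)\le0.
\end{equation}
The set $\mc{P}(h)$ of perfect points is compact. It depends only on the increments of $h$ in the disc $\Omega$ of center $(\frac92,0)$ and radius $2$.

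\begin{proposition}\label{lower}
Each of the following two events has positive probability:
\[
\dim\mc{P}(h)\ge2-\beta-2\delta,\qquad\dim\big(\mc{P}(h)\cap\{h=0\}\big)\ge2-\beta-H-2\delta.
\]
\end{proposition}
\begin{proof}
Let $\mc{G}_k(z)$ be the event that the $k$-th block of $(G^z_j)_j$ is good. Let $Z_N$ be the set of $z\in Q$ such that $\mc{G}_k(z)$ holds for $0\le k<N$ and $\xi(G^z_j)\le K(1+|j|)$ for all $j\le0$. These sets decrease, and they are closed because $\xi(G_j^z)$ is lower semicontinuous in $z$. We have $\P(z\in Z_N)=q_0q^N$, and $\bigcap_NZ_N\subset\mc{P}(h)$ by Lemma \ref{glue}.

\smallskip\noindent\emph{Two-point estimate.} For $L\ge1$, define $\mc{G}^L\supset\mc{G}$ in the same way as $\mc{G}$, but with the supremum in \eqref{defxi} restricted to $|y|\le L$. On $\mc{G}^L\setminus\mc{G}$, one of the $n$ functions $\psi=G_j-f_j$ satisfies
\[
\sup_{|y|\ge1}|y|^{-H/4}|\psi(y)-\psi(0)|>L^{H/4}.
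\]
The left side has finite mean, so $\P(\mc{G}^L)\le q(1+CL^{-H/4})$.

Given $z\ne z'$ in $Q$, let $l$ be the smallest integer with $3r_l\le|z-z'|$. For $k\ge l$ take $L=r_l/r_k$. The localized version of $\mc{G}_k(z)$ depends only on the fields $g_j$ of the $k$-th block in the disc of center $z$ and radius $r_l$. These fields have range less than $r_k$, so the localized events at $z$ and $z'$ are independent. Thus
\begin{equation}\label{twopoint}
\P(\mc{G}_k(z)\cap\mc{G}_k(z'))\le q^2\big(1+C2^{-(k-l)nH/4}\big)^2\qquad\textrm{for }k\ge l.
\end{equation}
For $k<l$ we bound this probability by $q$. Different blocks are independent, and the product of the correction factors converges. Hence
\begin{equation}\label{twopoint2}
\P(z,z'\in Z_N)\le Cq^{2N-l}\le Cq^{2N}|z-z'|^{-\beta-\delta}.
\end{equation}

\smallskip\noindent\emph{Prescribing the height.} Let $U$ be an independent standard Gaussian variable, and
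\[
Z_N':=\{z\in Z_N;\ |h_{-\infty,Nn}(z)-U|\le r_N^H\}.
\]
If $z\in Z_N$, then $|h_{-\infty,Nn}(z)|\le C$, by \eqref{basic} applied to the layers $G^z_j$ at the point $-z$. Hence $\P(z\in Z'_N)\ge cq^Nr_N^H$. For two points, integrating out $U$ gives
\[
\P(z,z'\in Z_N')\le Cr_N^H\,\P\big(z,z'\in Z_N,\ |h_{-\infty,Nn}(z)-h_{-\infty,Nn}(z')|\le2r_N^H\big).
\]
If $l<N$, we discard the conditions on the $l$-th block and integrate out the layer $j=ln+1$ first. The variable $g_j(z)-g_j(z')$ has variance at least $cr_l^{2H}$, which yields a factor $C(r_N/r_l)^H$. The other blocks give $Cq^{2N-l}$ as above. If $l\ge N$, the same bound follows from \eqref{twopoint2}, since $r_N/r_l\ge1$. In both cases
\begin{equation}\label{twopoint3}
\P(z,z'\in Z_N')\le C(q^Nr_N^H)^2\,|z-z'|^{-\beta-H-\delta}.
\end{equation}

\smallskip\noindent\emph{Conclusion.} Consider the measures $q^{-N}\one_{Z_N}dz$ with $\alpha=2-\beta-2\delta$, or the measures $q^{-N}r_N^{-H}\one_{Z'_N}dz$ with $\alpha=2-\beta-H-2\delta$. In each case the mean mass is bounded below. By \eqref{twopoint2} and \eqref{twopoint3}, the mean $\alpha$-energy is bounded above, and so is the second moment of the mass. By the Paley--Zygmund and Markov inequalities, with positive probability there are infinitely many $N$ for which the mass is at least $c$ and the energy at most $C$. A weak limit is then a non-zero measure of finite $\alpha$-energy. It is carried by $\mc{P}(h)$ in the first case. In the second it is carried by $\mc{P}(h)\cap\{h=U\}$, because $h_{-\infty,Nn}\to h$ uniformly on $Q$. By Frostman's criterion these sets have dimension at least $\alpha$.

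By Fubini's theorem, the second statement holds with $U$ replaced by some constant $u$. Let $\Omega'$ be the disc of radius $3$ concentric with $\Omega$. The function $f=R*\one_{\Omega'}/\int R$ belongs to $\mc{H}$, equals $1$ on $\Omega$, and vanishes at $0$. Subtracting $uf$ from $G_0$ replaces $h$ by $h-u$ on $\Omega$ and leaves $\mc{P}(h)$ unchanged. By \eqref{CM}, we may therefore take $u=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The bounds $0<\beta\le1-H$ are Lemma \ref{positive} and Proposition \ref{upper}. That proposition also gives the upper bounds on $\dim\mc{D}$ and $\dim\Gamma$. Combined with Lemma \ref{count} and $|(\partial D)^r|\le Cr\le Cr^{\beta+H}$, it gives the upper bounds on $N_{\rm lake}$ and $N_{\rm isl}$.

We turn to the lower bounds. The shift of the i.i.d.\ sequence $(G_j)$ is ergodic. So almost surely each event of Proposition \ref{lower} holds for the field $2^{mH}h(2^{-m}\cdot)$, for some $m\ge3$. Fix such an $m$, let $\rho_k=2^{-m}r_k$, and let $z$ belong to the rescaled set
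\[
\mc{P}_m:=2^{-m}\mc{P}\big(2^{mH}h(2^{-m}\cdot)\big)\subset D.
\]
Let $S_k$ be the circle of center $z$ and radius $\rho_k$. Then $S_0$ meets $\partial D$, whereas $S_k\subset D$ for $k\ge1$. By \eqref{perfect}, any point of $S_k$ is joined to $\partial D$ by paths along which $h$ exceeds $h(z)$ by an arbitrarily small amount. Thus
\begin{equation}\label{drained}
W\le h(z)\quad\textrm{on }S_k,\qquad k\ge1.
\end{equation}
Letting $k\to\infty$ shows that $z\in\mc{D}$.

Fix $\eta>0$, and let $\Delta_k$ be the disc of center $y_k=z+2^{-m}x_k$ and radius $\rho_k^{1+\eta}$. Take $k$ large, uniformly in $z$. By \eqref{holder}, $|h-h(y_k)|\le\rho_k^H/2$ on $\Delta_k$. Any path from $\Delta_k$ to $\partial D$ meets the circle $|x-y_k|=\rho_k/16$. So property (ii) gives, on $\Delta_k$,
\begin{equation}\label{crater}
W\ge h(y_k)+\rho_k^H>h(z),\qquad W-h\ge\rho_k^H/2 .
\end{equation}
Hence $\Delta_k$ lies in a lake whose level is above $h(z)$. By \eqref{drained}, this lake is enclosed by $S_k$. If in addition $h(z)=0$, then \eqref{crater} shows that $\Delta_k$ lies in an island, and \eqref{drained} shows that this island is enclosed by $S_k$. In that case $z\in\Gamma$, because $W(z)=0$ and $y_k\to z$.

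We have shown that $\mc{P}_m\subset\mc{D}$ and $\mc{P}_m\cap\{h=0\}\subset\Gamma$. Letting $\delta\to0$ along a sequence gives the lower bounds on the dimensions.

Lower box dimension is at least Hausdorff dimension. So a compact set of dimension larger than $\alpha$ contains, for all large $k$, at least $\rho_k^{-\alpha}$ points at mutual distance more than $2\rho_k$. The lakes, or islands, attached to these points are distinct and have area larger than $\rho_k^{2+2\eta}$. Since $\rho_{k+1}/\rho_k$ is constant, we obtain
\[
\liminf_{a\to0}\frac{\log N_{\rm lake}(a)}{\log(1/a)}\ge\frac{2-\beta-2\delta}{2+2\eta},\qquad
\liminf_{a\to0}\frac{\log N_{\rm isl}(a)}{\log(1/a)}\ge\frac{2-\beta-H-2\delta}{2+2\eta}.
\]
It remains to let $\delta,\eta\to0$.\qed

\begin{corollary}\label{depth}
Almost surely, the number of lakes of maximal depth larger than $t$ is $t^{-(2-\beta)/H+o(1)}$ as $t\to0$. The number of lakes of volume larger than $v$ is $v^{-(2-\beta)/(2+H)+o(1)}$ as $v\to0$.
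\end{corollary}
\begin{proof}
The lower bounds follow from \eqref{crater} and the preceding count. For each $H'<H$, the depth $W-h$ is $H'$-H\"older and vanishes on the shores. So a lake of area $a$ has depth $O(a^{H'/2})$ and volume $O(a^{1+H'/2})$. The upper bounds then follow from Theorem \ref{main}.
\end{proof}

\section{The limit of small Hurst index}\label{smallH}

In this section $H\le1/2$, and constants do not depend on $H$.

\subsection{Reduction to an Ornstein--Uhlenbeck process}
Let $\A=\{1\le|x|\le4\}$. For a continuous function $\varphi$, let $Y^{\rm r}(\varphi)$ be the infimum of $\max_\gamma\varphi$ over the crossings of $\A$. Let $Y^{\rm c}(\varphi)$ be the same infimum over the loops in $\{1\le|x|\le2\}$ that wind around $0$, and set $Y=\max(Y^{\rm r},Y^{\rm c})$. For $x\in\A$ and $i\in\Z$, split \eqref{layers} as
\begin{equation}\label{split}
2^{iH}h(2^{-i}x)=u_i(x)-u_i(0)+v_i(x),\qquad u_i(x):=\sum_{j\ge0}2^{-jH}G_{i+j}(2^jx).
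\end{equation}
The remainder satisfies
\[
\sup_{\A}|v_i|\le\zeta_i:=4\sum_{j<0}2^{j/2}\sup_{|y|\le2}|\nabla G_{i+j}(y)|.
\]
The suprema here are i.i.d., with Gaussian tails uniformly in $H$. Hence
\begin{equation}\label{zeta}
\E[\zeta_0^4]\le C,\qquad\E\big[e^{\zeta_1+\dots+\zeta_N}\big]\le e^{CN}.
\end{equation}
Since $R$ has range $1$, the restrictions $u_i|_{\A}$ are independent when $i$ runs over a residue class modulo $3$. The sequence $(u_i(0))_i$ has covariance $\sigma^22^{-H|i-i'|}$, where $\sigma^2=(1-2^{-2H})^{-1}\ge c/H$. After enlarging the probability space we may thus write
\[
u_i(0)=\sigma X(i\tau),\qquad\tau:=H\log2,
\]
where $X$ is the stationary Ornstein--Uhlenbeck process with covariance $e^{-|t|}$.

The next lemma says that the crossing levels of $u_0$ are much smaller than its typical value $\sigma$. It is proved in Section \ref{proofsuper}.

\begin{lemma}\label{super}
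For all $t>0$ we have $\P(Y(u_0)>t)\le C\exp\big(-ct/\sqrt{\log(1/H)}\big)$.
\end{lemma}

We shall also use Pitt's theorem \cite{Pi}: a Gaussian vector with non-negative covariances is positively associated. Recall that positive association is preserved by increasing maps and by limits in law.

\subsection{Proof of Theorem \ref{second}}
The first statement is Proposition \ref{true}.

\smallskip\noindent\emph{Upper bound.} Let $Y_i:=Y(2^{iH}h(2^{-i}\cdot))$, so that $Y_i\le Y(u_i)-\sigma X(i\tau)+\zeta_i$. Fix $T,\delta>0$ and set $\ell=\lfloor T/\tau\rfloor$. Then
\[
\P(Y_i<0\textrm{ for }0\le i<\ell)\ge\P\Big(\min_{[0,T]}X>2\delta\Big)-\ell\,\P(Y(u_0)>\delta\sigma)-\ell\,\P(\zeta_0>\delta\sigma).
\]
By Lemma \ref{super} and \eqref{zeta}, the last two terms tend to $0$ with $H$. Writing $X(t)=e^{-t}B(e^{2t})$ with $B$ a Brownian motion, the arcsine law gives $\P(\min_{[0,T]}X>0)=\pi^{-1}\arcsin(e^{-T})$. So if $\delta$, and then $H$, are small enough, the left side is at least $e^{-T}/4$.

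Since $H\le1/2$, the covariance of $h$ is non-negative. The $Y_i$ are increasing continuous functionals of $h$, so they are positively associated, as one sees by approximating $h$ by piecewise linear interpolation. Therefore
\[
\P(Y_i<0\textrm{ for }0\le i<k\ell)\ge(e^{-T}/4)^k.
\]
A crossing of $2^{-i}\A$ meets the loops at scales $i$ and $i-1$. Hence this probability is at most $\Pi(2^{1-k\ell})$. Proposition \ref{true} gives $\beta\ell\log2\le T+\log4$. Letting $H\to0$ and then $T\to\infty$, we get $\limsup_{H\to0}\beta/H\le1$.

\smallskip\noindent\emph{Lower bound.} Assume that $h<0$ along a crossing of $\A(0,N)$. This crossing meets every loop at scale $i$, for $1\le i\le N$. So \eqref{split} gives
\[
\sigma X(i\tau)\ge-Y(-u_i)-\zeta_i,\qquad1\le i\le N.
\]
Fix $\delta,\eta>0$. Call $i$ \emph{bad} if $Y(-u_i)>\delta\sigma$, or $\zeta_i>\delta\sigma$, or the oscillation of $X$ on $[i\tau,(i+1)\tau]$ exceeds $\delta$. If $i$ is not bad, then $X\ge-3\delta$ on that interval.

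For $H$ small, the probability that more than $\eta N$ indices are bad is at most $Ce^{-N}$. For the first condition, this follows from Lemma \ref{super}, from independence within residue classes, and from Chernoff's bound. For the second, it follows from \eqref{zeta}, since $\sigma\to\infty$. For the third, the sum of the $N$ oscillations has mean at most $CN\sqrt\tau$. It is $\sqrt{2N\tau}$-Lipschitz for the Cameron--Martin norm $(\frac12\int f'^2+f^2)^{1/2}$ of $X$, so Gaussian concentration applies.

Outside this event, $X$ spends a time at most $\eta N\tau$ below $-3\delta$ during an interval of length $N\tau$. Let $\mu$ be the standard Gaussian measure on $\R$, and for $L>0$ set
\[
\lambda(L,\delta):=\inf\Big\{\int\big(f'^2+L\one_{\{x<-3\delta\}}f^2\big)d\mu\ ;\ \int f^2d\mu=1\Big\}.
\]
The Feynman--Kac formula and the spectral theorem give
\[
\E\exp\Big(-L\int_0^t\one_{\{X(s)<-3\delta\}}ds\Big)\le e^{-\lambda(L,\delta)t}.
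\]
By Markov's inequality,
\[
\Pi(2^{-N})\le Ce^{-N}+e^{-(\lambda(L,\delta)-L\eta)N\tau}.
\]
Since $\eta$ is arbitrary, $\liminf_{H\to0}\beta/H\ge\lambda(L,\delta)$.

Now let $L\to\infty$ and $\delta\to0$. The test function $x^+$ shows that $\lambda\le1$. Since $H^1(\mu)$ embeds compactly in $L^2(\mu)$, minimizers converge along a subsequence to a function $f$ of norm $1$ that vanishes on $(-\infty,0]$, with $\int f'^2d\mu\le\liminf\lambda$. The Gaussian Poincar\'e inequality, applied to the odd extension of $f$, gives $\int f'^2d\mu\ge1$. Hence $\liminf_{H\to0}\beta/H\ge1$.\qed

\subsection{Proof of Lemma \ref{super}}\label{proofsuper}
Write $u=u_0$, and let $Z$ be either $Y^{\rm r}(u)$ or $Y^{\rm c}(u)$. The field $u$ is stationary and isotropic, and
\begin{equation}\label{covu}
0\le\E[u(x)u(y)]\le\sum_{j\ge0}2^{-2jH}\one_{\{|x-y|<2^{-j}\}}.
\end{equation}
We prove that $\P(Z\le2)\ge c$, and that every $F\in C^1(\R)$ with bounded derivative satisfies
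\begin{equation}\label{poincare}
{\rm Var}\,F(Z)\le\kappa\,\E[F'(Z)^2],\qquad\kappa=C\log(1/H).
\end{equation}
The Poincar\'e inequality \eqref{poincare} implies $\P(|Z-\E Z|>t)\le Ce^{-ct/\sqrt\kappa}$, see \cite[Section 3.1]{Le}. The first bound then gives $\E Z\le C\sqrt\kappa$, and the lemma follows.

\smallskip\noindent\emph{Crossing probabilities.} We use the following theorem of K\"ohler-Schindler and Tassion \cite[Theorem 1]{KST}. Let $\mc{C}(m,n)$ be the event that $[-m,m]\times[-n,n]$ has an open left--right crossing. For each $\rho\ge1$ there is an increasing homeomorphism $\psi_\rho$ of $[0,1]$ such that
\[
\P(\mc{C}(\rho n,n))\ge\psi_\rho\big(\P(\mc{C}(n,\rho n))\big)\qquad\textrm{for all }n\ge1,
\]
for every positively associated bond percolation invariant under the symmetries of $\Z^2$.

Declare an edge of $\eps\Z^2$ open if $u\le1$ at its midpoint. By \eqref{covu} and Pitt's theorem, the theorem applies to this model. Fix $H$ and let $\eps\to0$ along powers of $2$. With probability tending to $1$, the field $u$ varies by less than $1$ over distances $2\eps$ in a given bounded region. On that event, if a square has no open left--right crossing, then by duality it has a top--bottom path along which $u>0$. By symmetry, such a path is as likely as a left--right path along which $u<0$, and the latter forces an open crossing. So a square is crossed with probability at least $1/3$ for $\eps$ small.

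It follows that each rectangle of fixed shape is crossed lengthwise with probability bounded below independently of $H$. Finitely many such crossings produce a crossing of $\A$ and a loop around $0$ in $\{1\le|x|\le2\}$. Along them $u\le2$. Positive association gives $\P(Z\le2)\ge c$.

\smallskip\noindent\emph{Proof of \eqref{poincare}.} Consider the polar grid in $\A$ with radial step $1/M$ and angular step $2\pi/M$. Define $Z_M$ as $Z$, using paths of the grid and the values of $u$ at their vertices. Then $Z_M\to Z$ almost surely. The values of $u$ at the vertices form a non-degenerate Gaussian vector. So $Z_M=u(S)$ for a unique vertex $S$, and the gradient of $Z_M$ is almost everywhere the coordinate vector at $S$.

Let $u^t=e^{-t}u+\sqrt{1-e^{-2t}}\,u'$, where $u'$ is an independent copy of $u$, and let $Z_M^t,S^t$ be the corresponding variables. The Gaussian covariance formula \cite{Ch} and \eqref{covu} give
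\[
{\rm Var}\,F(Z_M)\le\sum_{j\ge0}2^{-2jH}\int_0^\infty e^{-t}\,\E\Big[|F'(Z_M)F'(Z_M^t)|\,\one_{\{|S-S^t|<2^{-j}\}}\Big]dt.
\]
For each $j$, cover $\A$ by angular sectors $J$ of opening at most $C2^{-j}$, with bounded overlap, so that any two points at distance less than $2^{-j}$ lie in a common sector. The law of $S$ is invariant under the rotations of the grid, so $\P(S\in J)\le C(2^{-j}+1/M)$. Put $\Psi_J=|F'(Z_M)|\one_{\{S\in J\}}$. Hypercontractivity, followed by H\"older's inequality, yields
\[
\E[\Psi_J(u)\Psi_J(u^t)]\le\|\Psi_J\|^2_{L^{1+e^{-t}}}\le\E[\Psi_J^2]\;\P(S\in J)^{\tanh(t/2)}.
\]
Summing over $J$ and letting $M\to\infty$, we obtain
\[
{\rm Var}\,F(Z)\le C\,\E[F'(Z)^2]\sum_{j\ge0}2^{-2jH}\int_0^\infty e^{-t}2^{-j\tanh(t/2)}dt\le C\,\E[F'(Z)^2]\sum_{j\ge0}\frac{2^{-2jH}}{1+j}.
\]
The last sum is at most $C\log(1/H)$.\qed

\subsection{Open questions}
We end with two statements that we do not prove. For $H>1/2$ we know that $B_{\rm lake}>1-H/2$, and Theorem \ref{second} shows that the two sides agree to first order at $H=0$. The following would give the strict inequality in the whole range, and would also show that the coast has dimension larger than $1$.

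\begin{conjecture}
For every $H\in(0,1)$ we have $\beta(H)<\min(H,1-H)$.
\end{conjecture}

Our gluing argument loses a subexponential factor in each block, so it gives no information on the terms $o(1)$ in Theorem \ref{main}.

\begin{conjecture}
As $a\to0$, the variables $a^{B_{\rm lake}}N_{\rm lake}(a)$ and $a^{B_{\rm isl}}N_{\rm isl}(a)$ converge in probability to positive and finite limits.
\end{conjecture}

\end{document}
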